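\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\df}{def}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\|#1\|}

\title{How many vertices of large degree force all trees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Loebl--Koml\'os--S\'os conjecture states that an $n$-vertex graph with $n/2$ vertices of degree at least $k$ contains all trees with $k$ edges. Hladk\'y and Piguet showed that, for $k$ linear in $n$, a smaller proportion suffices when $n/k$ is far from an integer. They left the optimal proportion open, and we determine it. The number of vertices needed is $(n-\varrho)/2+o(k)$, where $\varrho$ is the distance from $n$ to the nearest multiple of $k$. We assume no surplus in the degree $k$ and no restriction on the trees.
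\end{abstract}

\section{Introduction}

Which information on the degrees of a graph guarantees that it contains every tree with $k$ edges? For the average degree the answer is given by the Erd\H os--S\'os conjecture, which was proved in 2026 by GPT-6 Astra (see~\cite{RS}). For the median degree the expected answer is the following.

\begin{conjecture}[Loebl, Koml\'os and S\'os~\cite{EFLS}]\label{LKS}
If at least half of the vertices of a graph have degree at least $k$, then the graph contains every tree with $k$ edges.
\end{conjecture}

For $n$-vertex graphs and $k=n/2$, Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved an approximate version, and Zhao~\cite{Zhao} proved the exact statement for large $n$. For all $k$ linear in $n$, an approximate version is due to Piguet and Stein~\cite{PS}, and the exact statement for large $n$ to Hladk\'y and Piguet~\cite{HP} and to Cooley~\cite{Cooley}. An approximate version for arbitrary host graphs was obtained in~\cite{sparse}. Fewer vertices of large degree are needed if the tree is unbalanced~\cite{KPR}, or if the host graph also has large minimum degree~\cite{DPRS}.

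The standard example for the tightness of Conjecture~\ref{LKS} is a union of blocks of order $k+1$, so it needs $n$ to be close to a multiple of $k$. Hladk\'y and Piguet~\cite{HP} showed that this is no accident. If $n/k$ ranges over a closed bounded interval in $(1,\infty)$ that contains no integer, then $(\frac12-\eps)n$ vertices of degree at least $k$ suffice, for some $\eps>0$ and all large $n$. They left open the problem of finding the optimal $\eps$.

We solve this problem. For $n\ge k$, put $j=\lfloor n/k\rfloor$ and
\[
f(n,k):=\max\Big\{\frac{jk}2,\ n-\frac{(j+1)k}2\Big\}=\frac{n-\varrho}2 ,
\]
where $\varrho$ is the distance from $n$ to the nearest multiple of $k$.

\begin{theorem}\label{main}
For every $\delta>0$ there is $k_0$ such that the following holds whenever $k\ge k_0$ and $k\le n\le k/\delta$. Every $n$-vertex graph with at least $f(n,k)+\delta k$ vertices of degree at least $k$ contains every tree with $k$ edges.
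\end{theorem}

For instance, when $n=3k/2$ it is enough that slightly more than a third of the vertices have degree at least $k$. The function $f$ is best possible by the next example, whose tree is the one used in~\cite{Zhao}.

\begin{example}\label{ex}
Let $n>k\ge8$, $a:=\lfloor k/2\rfloor-2$ and $s:=k-a$. Let $t,b\ge1$ satisfy $b\le a+1\le tb$ and $t(b+s)\le n$. On $L:=\mathbb Z_{tb}$ take a Cayley graph of degree $a$ or $a+1$ in which the cosets of the subgroup of order $b$ are cliques. Join each coset completely to its own set of $s$ new vertices, and add isolated vertices to reach order $n$. All vertices of $L$ have degree at least $k$.

This graph does not contain the tree made of $a+2$ paths of length two with a common end $z$. Indeed, vertices outside $L$ have degree at most $a+1$. If $z$ is mapped to $L$, then each path uses one of the at most $a+1$ neighbours of $z$ in $L$.

Take $t=j$ and $b=\min\{a+1,\lfloor n/j\rfloor-s\}$, or $t=j+1$ and $b=\lfloor n/(j+1)\rfloor-s$, whichever makes $tb$ larger. Then $|L|\ge f(n,k)-4(j+1)$.
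\end{example}

So if $n/k\to x>1$, the critical proportion of vertices of degree at least $k$ tends to $\frac12-\frac{\operatorname{dist}(x,\mathbb Z)}{2x}$. The supremum of the admissible $\eps$ in the result of Hladk\'y and Piguet is therefore the minimum of $\operatorname{dist}(x,\mathbb Z)/(2x)$ over the given interval.

Section~\ref{outline} sketches the proof, which occupies Sections~\ref{prelim}--\ref{proof}. Section~\ref{concl} mentions what remains open.

\section{Outline of the proof}\label{outline}

Call a vertex \emph{large} if it has degree at least $k$, and \emph{small} otherwise. The hypothesis of Theorem~\ref{main} says that there are more than $jk/2$ large vertices and fewer than $(j+1)k/2$ small ones.

We follow the regularity approach of~\cite{AKS,PS}. The tree is cut into tiny pieces by a few seeds, and the seeds go to two adjacent clusters. The matchings used in those papers to hold the pieces need not exist when only a third of the vertices are large. Instead we count only the room taken up in large clusters. Each piece puts one of its two colour classes there, and the other class can be placed afterwards thanks to the large degrees. (A different way of splitting pieces unevenly, the skew matchings, is used in~\cite{DPRS}.)

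This leads to a flow problem, which we study in the key lemma, Lemma~\ref{key}. If the problem has no solution, then the large clusters can be covered by the neighbourhoods of disjoint sets of small vertices. In the critical case these sets have size at least $k/2$ on average, and their neighbourhoods have size at most $k/2$ on average. The former allows at most $j$ sets, while the latter requires at least $j+1$.

Regularity costs a little degree, and we have none to spare. This matters only if the graph has a nearly complete spot on about $k$ vertices and the tree has few leaves. In Section~\ref{spots} we show that such a spot can be removed together with about $k$ small vertices, so that induction on $j$ applies.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $L$ and $S$ for the sets of large and small vertices of the host graph. We write $x_+:=\max\{x,0\}$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$. The word \emph{leaf} always refers to a leaf of the whole tree $T$. A tree with $\ell\ge2$ leaves has at most $2\ell$ vertices of degree other than two. The degrees of its vertices of degree at least three sum to less than $3\ell$.

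\subsection{Regularity}
A pair $(C,C')$ of density $d(C,C')$ is \emph{$\eps$-regular} if $|d(X,Y)-d(C,C')|\le\eps$ for all $X\subseteq C$, $Y\subseteq C'$ with $|X|\ge\eps|C|$ and $|Y|\ge\eps|C'|$. We use the degree form of Szemer\'edi's lemma, with a prescribed initial partition (see~\cite{KS}).

\begin{lemma}\label{reg}
For each $\eps>0$ there is $M$ such that the following holds for all $d>0$ and all sufficiently large $n$-vertex graphs $G$ with $V(G)=L\cup S$. There are at most $M$ disjoint sets of a common size $m$, the \emph{clusters}, which cover all but $\eps n$ vertices and each lie in $L$ or in $S$. Moreover, $G$ has a subgraph on their union in which the clusters are independent, each pair of clusters is $\eps$-regular of density $0$ or at least $d$, and each degree is smaller than in $G$ by at most $(d+2\eps)n$.
\end{lemma}

We also delete all edges between small clusters. Two clusters are \emph{adjacent} if their density is still positive.

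\subsection{Trees that are almost all leaves}

\begin{lemma}\label{leafy}
Let $1/k\ll\beta\ll\delta$, and let $G$ have at most $k/\delta$ vertices, with $2|L|\ge|S|+\delta k$. Then $G$ contains every $k$-edge tree with at most $\beta k$ non-leaves.
\end{lemma}

\begin{proof}
If $e(G[L])\ge\beta k|L|$, then $G[L]$ has a subgraph of minimum degree at least $\beta k$. Embed the non-leaves there and add the leaves greedily.

Otherwise $e(L,S)\ge(1-2\beta)k|L|>\beta k|L|+\frac{k+1}2|S|$. So the bipartite graph between $L$ and $S$ has a non-empty subgraph whose degrees exceed $\beta k$ in $L$ and exceed $\frac{k+1}2$ in $S$. Remove the leaves in the larger colour class of the tree, and embed the rest greedily, with the smaller class in $L$. Then add the removed leaves.
\end{proof}

\section{Cutting trees}\label{cutting}

The following is a simple form of the fine partitions of~\cite{AKS,HP}.

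\begin{lemma}\label{cut}
Let $0<\mu<1/12$ and let $T$ be a $k$-edge tree. There is a non-empty set $\Omega$ of at most $7/\mu$ \emph{seeds} such that each component of $T-\Omega$ has at most $\mu k$ vertices and is adjacent to at most two seeds. If it is adjacent to two, then their distance is even and at least four.
\end{lemma}

\begin{proof}
There is a non-empty set $\Omega_0$ of at most $1/\mu+2$ vertices whose removal leaves components of order at most $\mu k$~\cite[Proposition~4.1]{BPS}. Add the branch vertices of the smallest subtree containing $\Omega_0$. We now have at most $2|\Omega_0|$ seeds, joined by fewer than $2|\Omega_0|$ paths. Add the inner vertices of each such path of length at most three, and the second vertex of each longer path of odd length.
\end{proof}

We root $T$ at a seed, and split $\Omega$ into $\Omega_1$ and $\Omega_2$ according to the bipartition of $T$. The components of $T-\Omega$ are the \emph{pieces}, and $F_i$ is the union of those adjacent to $\Omega_i$. The \emph{roots} of a piece are its vertices adjacent to seeds. They lie in one colour class of the piece, its \emph{near side}. The other class is the \emph{far side}. Fewer than $|\Omega|$ pieces have two roots.

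\section{Embedding a placed tree}\label{embedding}

In this section $1/k\ll\mu\ll1/M\ll\eps\ll\alpha\ll d\ll\eta\ll\delta$, the graph $G$ has order between $k$ and $k/\delta$, and Lemmas~\ref{reg} and~\ref{cut} have been applied.

A \emph{placement} of $T$ consists of adjacent clusters $U_1,U_2$, to which $\Omega_1,\Omega_2$ are sent, and of a random map for each piece. This map may \emph{postpone} some leaves. It sends the other vertices of the piece to at most four clusters, and all its roots to the same cluster. Edges must go to adjacent clusters, and the parent of a postponed leaf must go to a large cluster. We also require the following for each cluster $C$.
\begin{enumerate}[(P1)]
\item The expected number of vertices of pieces sent to $C$ is at most $(1-\eta)m$.
\item For $\emptyset\ne J\subseteq\{1,2\}$, the expected number of roots in $\bigcup_{i\in J}F_i$ sent to $C$ is at most $(1-\eta)m\max_{i\in J}d(U_i,C)$.
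\item Each piece of $F_i$ sends its roots to $C$ with probability at most $3\pi_i(C)$, where $\pi_1,\pi_2$ are fixed probability distributions.
\end{enumerate}

\begin{lemma}\label{embed}
If $T$ has a placement, then $G$ contains $T$.
\end{lemma}

\begin{proof}
\emph{Seeds.} Call $C$ bad for $v\in U_i$ if $v$ has fewer than $(d(U_i,C)-\eps)m$ neighbours in $C$. For all but $\sqrt\eps m$ vertices $v\in U_i$, the bad clusters have $\pi_i$-measure at most $\sqrt\eps$. Embed $T[\Omega]$ into the regular pair $(U_1,U_2)$ using such vertices, and identify the seeds with their images.

Condition the map of each piece on its roots avoiding the clusters that are bad for its seeds. By (P3), expectations grow by a factor of at most $1+7\sqrt\eps$. Now sample the maps independently. Each count in (P1) and (P2) has variance at most $2\mu k^2$. So by Chebyshev's inequality we can fix an outcome in which these bounds hold for the actual counts, with $2\eta/3$ in place of $\eta$.

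\emph{Cells.} Fix $C$. For each seed $s$ that has $n_s>0$ adjacent roots sent to $C$, put $t_s:=(1+\alpha)n_s+\sqrt m$. Go through these seeds, starting with the class $\Omega_i$ for which $d(U_i,C)$ is smaller. Initially each vertex of $C$ has one unit of weight. Let $s$ take total weight $t_s$ from its neighbours in $C$, in proportion to the weight they have left. By (P2), they have at least $t_s+\alpha m$ left. So the weight $w_s(v)$ taken from $v$ is at most $t_s/(\alpha m)$.

Put each $v\in C$, independently, into the \emph{cell} $B_s$ with probability $w_s(v)$, and into the \emph{pool} of $C$ with the remaining probability. Discard the seeds. With high probability $|B_s|=(1+o(1))t_s$. By (P1), the pool then has at least $\alpha m$ more vertices than there are non-roots sent to $C$.

Let $C'$ be adjacent to $C$. For $x,x'\in C$ and $y\in C'$ put $u(x,y):=1_{xy\in E}-d(C,C')$ and $\omega(x,x'):=|\sum_yu(x,y)u(x',y)|$. Regularity gives $\sum_{x'}\omega(x,x')\le4\eps m^2$ for each $x$. By Chebyshev's inequality, with high probability $\sum_{x,x'\in B_s}\omega(x,x')\le5\eps t_s^2m/\alpha^2$. For all $X\subseteq B_s$ and $Y\subseteq C'$, Cauchy--Schwarz then gives $|\sum_{X\times Y}u|\le3\sqrt\eps\,t_sm/\alpha$.

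Hence we can fix the cells and pools so that the following holds. Take a cell or a pool, and a pool in an adjacent cluster. Then any subsets of them of relative size at least $\alpha^2$ have density at least $d/2$.

\emph{Pieces.} Embed the pieces one at a time, each root into the cell of its seed and all other vertices into pools. At least an $\alpha/3$ fraction of each cell, and at least $\alpha m$ vertices of each pool, are always unused. A piece needs at most six such sets of unused vertices. Each cell is needed for only one of its vertices, and no two roots are adjacent.

For each pair $(A,A')$ of these sets that has to receive an edge, in both orders, repeatedly delete vertices of $A$ that have fewer than $d|A'|/4$ undeleted neighbours in $A'$. Here $|A'|$ is the size before any deletions. By the density property, each set loses at most an $18\alpha$ fraction. As $d\alpha m/4>\mu k$, the piece embeds greedily in what is left.

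Finally, the postponed leaves are added greedily, since their parents lie on vertices of degree at least $k$ in $G$.
\end{proof}

\section{The key lemma}\label{keysec}

\subsection{A flow problem}

In this section $V=L\cup S$ is the union of the clusters. Each cluster $U$ comes with a set $N(U)$ that meets exactly the clusters adjacent to $U$, and $|N(U)\cap W|=|N(W)\cap U|$ for all clusters $U,W$. No two small clusters are adjacent. We fix a unit $\kappa$ and write $\sz X:=|X|/\kappa$. Put $\Lambda(U):=N(U)\cap L$ and $\Sigma(U):=N(U)\cap S$. For $Z\subseteq S$, let $\Gamma(Z)$ be the union of the clusters adjacent to a cluster that meets $Z$, and put $\df(Z):=\sz Z-\sz{\Gamma(Z)}$.

Consider the network in which every vertex has capacity $1/\kappa$, every $s\in S$ has arcs to all of $\Gamma(\{s\})$, and every vertex of $L$ has an arc to the sink. The \emph{direct source} at $U$ has arcs to $\Lambda(U)$, and the \emph{indirect source} at $U$ has arcs to $\Sigma(U)$. The maximum flows from the direct source, from the indirect source, and from both together are the \emph{ranks}
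\begin{align*}
\lambda(U)&=\sz{\Lambda(U)},\\
\nu(U)&=\min_{Z\subseteq\Sigma(U)}\big(\sz{\Gamma(Z)}+\sz{\Sigma(U)\setminus Z}\big),\\
R(U)&=\min_{Z\subseteq\Sigma(U)}\big(\sz{\Lambda(U)\cup\Gamma(Z)}+\sz{\Sigma(U)\setminus Z}\big).
\end{align*}
Thus $\max\{\lambda,\nu\}\le R\le\lambda+\nu$, and $\nu=0$ for small clusters. Put $D(U):=1-\lambda(U)-\nu(U)$.

An augmenting path never lowers the output of a source. Therefore:
\begin{quote}
$(*)$\quad Given a flow, we can raise its value to $\lambda(U)$, to $\nu(U)$ or to $R(U)$ by drawing from the direct source, the indirect source or both sources at $U$, respectively. All earlier sources keep their output.
\end{quote}
In other words, a step is possible if the total flow after it does not exceed the relevant rank.

The forests $F_1,F_2$ are represented by positive numbers $a_1,b_1,a_2,b_2$ with sum $1$, which stand for the sizes of the near and far sides. A flow \emph{serves} $F_i$ at $U$ if the direct and indirect sources at $U$ emit amounts $x$ and $y$ with $x/a_i+y/b_i\ge1$. A \emph{solution} is a flow that serves $F_1$ and $F_2$ at two adjacent clusters, one at each. Put
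\[
g_i:=\min\{a_i,b_i\},\quad h_i:=\max\{a_i,b_i\},\quad g:=g_1+g_2,\quad e:=1-2g .
\]
The \emph{type} of $F_i$ is direct if $a_i\le b_i$, and indirect otherwise. The source of that type is \emph{cheap} for $F_i$, and $c_i(U)$ denotes its rank. To serve $F_i$ it is enough to draw some $x\le g_i$ from the cheap source, and then to \emph{finish} by drawing $(1-x/g_i)h_i$ from the two sources in any proportion.

\begin{lemma}[Key lemma]\label{key}
Let $\gamma\ll\beta,\delta$ and let $j\ge1$ be an integer. Suppose that $g\ge\beta$, that $\sz{N(U)}\ge1-\gamma$ for all large clusters $U$, and that
\[
\sz L\ge\tfrac j2+\delta,\qquad \sz S\le\tfrac{j+1}2-\delta,\qquad \sz V\le1/\delta .
\]
Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a solution.
\item Some $F_i$ is of direct type, and some large cluster $U$ has $\lambda(U)>e/2$, $R(U)\ge\frac12$, and $\nu(W)\ge\frac12$ for all large clusters $W$ adjacent to $U$.
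\end{enumerate}
\end{lemma}

For the rest of this section we assume that there is no solution, and that $a_2+b_2\le\frac12$. Note that $\sz S-\sz L\le\frac12-2\delta$ and $2\sz L-\sz S\ge3\delta$.

\subsection{What a single edge forbids}

Define
\[
r(c):=1-g-e\min\{1,c/g\},\qquad \psi(t):=e\min\Big\{1,\frac{(t-e)_+}{g-e}\Big\},
\]
where $\psi$ is used only if $g>\frac13$. Call $U$ \emph{good} if $R(U)\ge r(\min\{\lambda(U),\nu(U)\})$.

\begin{lemma}\label{edge}
Let $U,W$ be adjacent clusters.
\begin{enumerate}[(i)]
\item If $R(U)\ge1-g$, then $\lambda(W)<\min\{a_1,a_2\}$ and $\lambda(W)+\nu(W)<\frac12$.
\item We have $R(U)<r(c_1(U))$ or $R(W)<r(c_2(W))$. In particular, $U$ and $W$ are not both good.
\item If $\nu(U)\ge\frac12$, then $\lambda(W)<\frac12$. If in addition some $F_i$ is of direct type, then $\lambda(W)<g$.
\item If $g\le\frac13$, both forests have the same type, and $D(W)\le\frac12$, then $c_1(U)<g$.
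\item If $g>\frac13$ and $D(W)\le\frac12$, then $R(U)<g+\psi(\max\{D(U),D(W)\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we suppose otherwise and build a solution with $(*)$.

(i) If $\lambda(W)\ge a_i$ or $\nu(W)\ge b_i$, serve $F_i$ at $W$ from one source and the other forest at $U$. The total is at most $h_1+h_2=1-g$. If $\lambda(W)+\nu(W)\ge\frac12$, this applies with $i=2$.

(ii) Put $p_1:=\min\{1,c_1(U)/g\}$ and $p_2:=\min\{1,c_2(W)/g\}$. By symmetry let $p_1\le p_2$. Draw $p_1g_1$ cheaply at $U$, draw $p_2g_2$ cheaply at $W$, finish $F_2$, and finish $F_1$. The totals after these steps are at most $p_1g$, $p_2g$, $r(p_2g)$ and $r(p_1g)$.

(iii) Some $i$ has $a_i+b_{3-i}\le\frac12$. If some forest is of direct type, then we can choose $i$ with $a_i\le g$ as well. Serve $F_i$ directly at $W$, and then $F_{3-i}$ indirectly at $U$.

(iv) Here we relabel the forests so that $g_1\ge g_2$. Put $c:=c_1(W)$. If $c\ge g_2$, serve $F_2$ cheaply at $W$ and then $F_1$ cheaply at $U$. Otherwise draw $c$ cheaply at $W$, serve $F_{3-i}$ cheaply at $U$, and finish $F_i$ at $W$. As $R(W)\ge\frac12-c$, this works if
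\[
t_i:=g_{3-i}+h_i-c\,(h_i-2g_i)/g_i\le\tfrac12 .
\]
Note that $(h_1-2g_1)+(h_2-2g_2)=1-3g\ge0$. So if $h_2\ge2g_2$, then $t_1+t_2\le1$. If $h_2<2g_2$, then $t_2\le g_1+2g_2\le\frac12$.

(v) Put $t:=\max\{D(U),D(W),e\}$. By (i) we may assume $t\le g$. Let $q:=(t-e)/(g-e)$ and $c_0:=(1-q)g$. Then $r(c_0)=g+\psi(t)$ and $c_0+r(c_0)=1-t$.

If $U$ or $W$ has a cheap rank $c\le c_0$, then it has $R\ge1-t-c\ge r(c)$, since $e<g$. Hence $R(U)\ge r(pg)$, where $pg:=\min\{c_0,c_1(U)\}$. By (ii), $c:=c_2(W)$ exceeds $c_0$.

Draw $pg_1$ cheaply at $U$. Then draw $x:=\min\{g_2,\,c-(1-q)g_1\}$ cheaply at $W$, and note that $x\ge(1-q)g_2$. If $s:=g_2-x$ is positive, finish $F_2$ at $W$. To see that this is possible, observe that $c=g-qg_1-s$. So
\[
R(W)\ge1-t-c=g-q(g-e)+qg_1+s,
\]
while the total is at most $g-qg_1-s+sh_2/g_2$. Thus we need $s(h_2/g_2-2)\le q(2g_1-g+e)$. This holds for $s=0$, because $2g_1\ge\frac12-e$. It holds for $s=qg_2$, because $h_2-g_2\le e$. So it holds in between.

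Finally, finish $F_1$ at $U$. The total is at most $r(pg)$.
\end{proof}

\subsection{Deficient sets}

For large $U$, choose an \emph{inner set} $I(U)$ and an \emph{outer set} $O(U)$ that attain the minima defining $\nu(U)$ and $R(U)$. We have
\[
|\Gamma(I\cap O)|+|\Gamma(I\cup O)\setminus\Lambda|\le|\Gamma(I)|+|\Gamma(O)\setminus\Lambda| ,
\]
so $I\cap O$ also attains $\nu(U)$. We may thus assume $I(U)\subseteq O(U)$. Omitting the argument $U$, we get
\begin{gather}
\df(I)\ge(D-\gamma)_+,\qquad \sz{\Gamma(I)}\le\nu,\label{inner}\\
\sz O\ge1-\gamma-R+\sz{\Gamma(O)\setminus\Lambda},\qquad \sz{\Gamma(O)}\le R,\qquad \sz{\Gamma(O)\setminus\Lambda}\le\nu .\label{outer}
\end{gather}

We often \emph{cover} a family of large clusters as follows. Start with $Z=\emptyset$. While some cluster $U$ of the family lies outside $\Gamma(Z)$, make such a cluster a \emph{leader}, and add $I(U)$ or $O(U)$ to $Z$. As $\Sigma(U)$ misses $Z$, the added sets are disjoint. They will always have size at least $\beta/2$. So each leader gets covered, there are at most $2/(\beta\delta)$ leaders, and the errors $\gamma$ add up to much less than $\delta$.

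\begin{lemma}\label{def}
Every $Z\subseteq S$ has $\df(Z)\le\frac12-\delta$.
\end{lemma}

\begin{proof}
Let $\tau:=\delta^2/2$, and let $Z$ maximise $\Delta:=(1+\tau)\sz Z-\sz{\Gamma(Z)}$. We bound $\Delta$. With $L_1:=L\setminus\Gamma(Z)$ and $S_1:=S\setminus Z$ we have
\begin{equation}\label{Delta}
\Delta\le\tfrac12-\tfrac32\delta+\sz{L_1}-\sz{S_1}.
\end{equation}
So assume $L_1\ne\emptyset$. By maximality, $\sz{\Gamma(Z')\cap L_1}\ge(1+\tau)\sz{Z'}$ for all $Z'\subseteq S_1$. Each cluster $U\subseteq L_1$ has $\Sigma(U)\subseteq S_1$, and hence $\nu(U)=\sz{\Sigma(U)}$.

We claim that each such $U$ is good. Put $c:=\min\{\lambda,\nu\}$. The claim is clear if $c\ge g$. Otherwise
\[
R-r(c)\ge1-\gamma-c-r(c)=(g-c)+ec/g-\gamma .
\]
If this is negative, then $c>g-\gamma$ and $e<2\gamma$. In that case $\lambda,\nu>\frac12-2\gamma$, and
\[
R\ge\nu+\max\{\lambda-\sz O,\tau\sz O\}\ge\nu+\tau/4>1-g\ge r(c).
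\]
This proves the claim.

By Lemma~\ref{edge}(ii), no two clusters in $L_1$ are adjacent. So each has $R\ge\lambda+\sz\Sigma\ge1-\gamma\ge1-g$. By Lemma~\ref{edge}(i), their neighbours lie in $S_1\cup L_2$ and have $\lambda<\frac12$, where $L_2$ is the union of the large clusters with $D>\frac12$.

Cover $L_2$ using inner sets, say with $p$ leaders. Then $\sz{L_2}\le p/2$ and $\Delta\ge p(\frac12-\gamma)$. Double counting gives $(1-\gamma)\sz{L_1}\le\frac12(\sz{S_1}+p/2)$, so
\[
\sz{L_1}-\sz{S_1}\le\gamma/\delta+p/4-\sz{S_1}/2 .
\]
With~\eqref{Delta} this forces $p\le1$. Also, $\sz{S_1}\ge\frac12-\gamma$, since the clusters in $L_1$ have at most $\sz{L_2}\le\frac12$ of their neighbourhood in $L$. Now~\eqref{Delta} gives $\Delta\le\frac12-\delta$.
\end{proof}

By~\eqref{inner}, Lemma~\ref{def} and Lemma~\ref{edge}(i), every large cluster $U$ satisfies
\begin{equation}\label{basic}
D(U)<\tfrac12,\qquad\text{and}\qquad R(U)<1-g\ \text{ if }\lambda(U)>0 .
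\end{equation}

\subsection{The case $g\le\frac13$}

The average of $\lambda$ over all clusters is at least $(1-\gamma)\sz L/\sz V>\frac13$. So by Lemma~\ref{edge}(iv), the forests are not both of direct type.

Call a large cluster \emph{thin} if $\nu<g$, and let $U$ be large and not thin.
\begin{itemize}
\item Suppose both forests are of indirect type. Then $\lambda(U)=0$ by Lemma~\ref{edge}(iv). Hence $\nu(U)>\frac12$, and the neighbours of $U$ have $\lambda<\frac12$ by Lemma~\ref{edge}(iii).
\item Suppose the types differ. Then the neighbours of $U$ have $\lambda<g$, as otherwise both forests can be served cheaply. Also $\lambda(U)<g$. Indeed, a large neighbour of $U$ has $\lambda+\nu>g$, so it can serve one forest cheaply, and if $\lambda(U)\ge g$ then $U$ can serve the other.
\end{itemize}
In both cases, double counting shows that any union $L^*$ of large clusters that are not thin is adjacent to small clusters of total size at least $(2-3\gamma)\sz{L^*}$.

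First cover the thin clusters with $D\ge g$, using inner sets. Let $U$ be a thin cluster that is still uncovered. Like every thin cluster with $D<g$, it has $\lambda>1-g-\nu\ge g$, so it is good. Its large neighbours are thin by the two cases above, and they are not good. Hence they are already covered. Now cover the remaining thin clusters, using outer sets.

By~\eqref{inner},~\eqref{outer} and~\eqref{basic}, each step adds to $\Gamma(Z)$ a set of some size $z<g$, and adds to $Z$ a set of size at least $z+g-\gamma\ge2z-\gamma$. The small neighbours of $L^*:=L\setminus\Gamma(Z)$ lie outside $Z$. Altogether $\sz S\ge2\sz L-\delta$, a contradiction.

\subsection{The case $g>\frac13$}

Call a large cluster $U$ \emph{tame} if it has a large neighbour $W$ with $D(W)\le D(U)$. Put $y(U):=R(U)-g$. A tame cluster has $y(U)<\psi(D(U))$, by Lemma~\ref{edge}(v).

\begin{lemma}\label{sum}
Let $U_1,\dots,U_p$ be large clusters with $R<1-g$ and with disjoint outer sets. If $U_1,\dots,U_{p-1}$ are tame, then $\sum_{i\le p}y(U_i)_+\le e$.
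\end{lemma}

\begin{proof}
Let $Z:=\bigcup_{i<p}I(U_i)$. Put $t_i:=D(U_i)_+$ for $i<p$, and $t_p:=\frac12-\sum_{i<p}t_i$. By Lemma~\ref{def}, $t_p>0$, and enlarging $Z$ cannot raise its deficiency by $t_p-\gamma$ or more. Adding $I(U_p)$ shows that $D(U_p)\le t_p$.

Suppose $U_p$ has a large neighbour $W$ outside $\Gamma(Z)$. Adding $I(W)$ shows that $D(W)\le t_p$, so $y(U_p)<\psi(t_p)$ by Lemma~\ref{edge}(v). Otherwise $\Lambda(U_p)\subseteq\Gamma(Z)$. Then adding $O(U_p)$ raises the deficiency by at least $g-\gamma$. So $t_p\ge g$, and again $y(U_p)<e=\psi(t_p)$.

It remains to see that $\sum_i\psi(t_i)\le e$. This is clear if at most one $t_i$ exceeds $e$. Otherwise $\sum_i(t_i-e)_+\le\frac12-2e\le g-e$.
\end{proof}

\paragraph{Suppose that $j\ge2$.}
Cover the large clusters with $R<1-g$, using outer sets. Always choose a leader with $D$ as large as possible. By~\eqref{basic}, each leader is tame or has all its large neighbours covered already. By~\eqref{outer}, a tame leader raises $\df(Z)$ by at least $e-2y-\gamma$. Any other leader raises it by at least $g+e-y-\gamma$.

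Let $Y$ be the sum of $y_+$ over the tame leaders. By Lemma~\ref{sum}, each other leader has $y\le e-Y$. Two such leaders would give $\df(Z)\ge2g-\delta$, contrary to Lemma~\ref{def}. So Lemma~\ref{sum} applies to the set of all $p$ leaders.

The clusters in $L^*:=L\setminus\Gamma(Z)$ have $R\ge1-g$. So they have $\lambda=0$, and by Lemma~\ref{edge}(i) their neighbours have $\lambda<(1-g)/2<\frac13$. If $L^*\ne\emptyset$, it follows that $\sz{S\setminus Z}\ge(1-\gamma)\max\{1,3\sz{L^*}\}$, and hence
\begin{equation}\label{rest}
\df(Z)+\max\{\tfrac23,\,2\sz{L^*}\}\le\tfrac12-\delta .
\end{equation}
In particular, $p\ge1$.

Suppose $p\ge2$. Then the ranks $R$ of the leaders sum to at most $pg+e\le p/2$. So $\sz{\Gamma(Z)}\le p/2$ and $\sz Z\ge p/2-p\gamma$. By~\eqref{rest} we have $L^*=\emptyset$. Now the bound on $\sz L$ gives $p\ge j+1$, which contradicts the bound on $\sz S$.

So $p=1$. Let $R$ be the rank of the leader. As $\sz L>1$, we have $\sz{L^*}>1-R$, while $\df(Z)\ge1-\gamma-2R$. By~\eqref{rest}, $R>\frac58$. Hence $g<\frac38$ and $e>\frac14$.

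Repeat the covering, but now use inner sets for the tame leaders. A tame cluster has $D>e$, since otherwise $g>R\ge(1-D)/2\ge g$. So every step raises $\df(Z)$ by more than $\frac14-\gamma$, and by Lemma~\ref{def} there is at most one step. Then $\df(Z)\ge0$ and $L^*\neq\emptyset$, contrary to~\eqref{rest}.

\paragraph{Suppose that $j=1$.}
Now $\sz L\ge\frac12+\delta$ and $\sz S\le1-\delta$. So for $Z\subseteq S$,
\begin{equation}\label{avoid}
\text{every large cluster outside $\Gamma(Z)$ has }\lambda\ge\sz Z+\delta-\gamma .
\end{equation}

We first show that all large clusters have $R\ge\frac12$. Suppose $R(W)<\frac12$. There are large clusters outside $\Gamma(O(W))$. By~\eqref{outer} and~\eqref{avoid} they have $\lambda>1-R(W)>\frac12$, so each has a large neighbour outside $\Gamma(O(W))$. Among them, one with maximum $D$ is tame; call it $U$. Lemma~\ref{sum} gives $R(U)+R(W)\le2g+e=1$, which contradicts $\lambda(U)>1-R(W)$.

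Call a large cluster \emph{poor} if $R<r(\nu)$. Since $r(g/2)=\frac12$, a poor cluster has $\nu<g/2\le\frac14$, and
\[
D>1-r(\nu)-\nu=g-\nu(g-e)/g\ge(1-g)/2\ge\tfrac14 .
\]
By Lemma~\ref{def}, covering the poor clusters with inner sets takes at most one step. So if there are any, they lie in a set $\Gamma(Z)$ with $\sz{\Gamma(Z)}<\frac14$ and $\sz Z\ge\frac14-\gamma$.

Call a large cluster \emph{high} if $\lambda\ge\frac14$, and \emph{low} otherwise. A high cluster has $R\ge r(\lambda)$, and it has a large neighbour that is not poor.

Suppose both forests are of indirect type. By Lemma~\ref{edge}(ii), of any two adjacent large clusters one is poor. If there were a poor cluster, then by~\eqref{avoid} a large cluster outside $\Gamma(Z)$ would be high and not poor, which is impossible. So no two large clusters are adjacent. All of them have $\nu>\frac12$, so all small clusters have $\lambda<\frac12$ by Lemma~\ref{edge}(iii). This gives $(1-\gamma)\sz L\le\sz S/2$, a contradiction.

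So some forest is of direct type. By Lemma~\ref{edge}(ii), no two high clusters are adjacent. (If the types differ, there is no high cluster at all.)

We claim that every low cluster $U$ has $\nu(U)\ge\frac12$. Note that $\sz{\Sigma(U)}>\frac34-\gamma$. The claim is clear if $\Gamma(I(U))=L$. If a low cluster lies outside $\Gamma(I(U))$, then~\eqref{avoid} gives $\sz{\Sigma(U)\setminus I(U)}>\frac12$. Otherwise some high cluster $W$ lies outside $\Gamma(I(U))$, and $\Lambda(W)\subseteq\Gamma(I(U))$. Then $\sz{\Gamma(I(U))}\ge\lambda(W)\ge\sz{I(U)}$, so $\nu(U)\ge\sz{\Sigma(U)}$. This proves the claim.

If there is a high cluster, it satisfies (b), as $e/2<\frac16$. If all large clusters are low, then any of them with $\lambda>e/2$ satisfies (b). If there is no such cluster either, then by double counting some small cluster has
\[
\lambda\ge(1-\gamma-e/2)\sz L/\sz S\ge(1-e/2)/2\ge g .
\]
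This contradicts Lemma~\ref{edge}(iii), and completes the proof of Lemma~\ref{key}.\qed

\section{Nearly complete spots}\label{spots}

Nearly complete parts of the host graph also need separate treatment in~\cite{Zhao,HP}. In our setting they may fail to contain the tree, but then they account for many small vertices.

\begin{lemma}\label{spot}
Let $1/k\ll\theta\ll\zeta\ll\gamma\ll\delta$ and $\theta':=\theta^{1/3}$. Let $T$ be a $k$-edge tree with at most $\zeta k$ leaves, and let $G$ be a graph on $n\le k/\delta$ vertices that does not contain $T$. Suppose that $A\subseteq K\cap L$, that $|K|\le(1+\theta)k$ and $|A|\ge(\frac12+\frac\gamma6)k$, and that each vertex of $A$ has at least $(1-\theta)k$ neighbours in $K$.

Then there is a set $Z$ with $|Z\cap L|\le(1+\theta')k$ and $|Z\cap S|\ge(1-\theta')k$ such that at most $\theta'k$ large vertices outside $Z$ have a neighbour in $Z$.
\end{lemma}

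\begin{proof}
Let $K^*$ consist of the vertices of $K$ with at least $0.9|A|$ neighbours in $A$. Counting non-edges gives $|K\setminus K^*|\le20\theta k$. So $q:=(k+1-|K^*|)_+\le22\theta k$. Let $A'$ consist of the large vertices of $K$ with at least $(1-\sqrt\theta)k$ neighbours in $K$. Then $A\subseteq A'\subseteq K^*$.

\smallskip\noindent\emph{Claim.} Let $T'$ arise from $T$ by deleting at most $40q$ vertices, and let $X\subseteq K^*$ satisfy $|T'|\le|K^*\setminus X|$. Let $Q$ be an independent set of at most $2q$ vertices of $T'$ whose neighbours in $T'$ have degree two in $T$. Then each injection $Q\to A'\setminus X$ extends to an embedding of $T'$ in $K^*\setminus X$ that maps all parents of leaves to $A'$.

\smallskip
To prove this, take an independent set $I\subseteq V(T')\setminus Q$ of size $(\frac12-O(\zeta))k$ whose vertices, and their neighbours, have degree two in $T$. Embed $T'-I-Q$ greedily into $A\setminus X$. This is possible because $|X|=O(\theta k)$, $\zeta\ll\gamma$, and each vertex has at most three neighbours embedded before it. Now choose $|I|$ unused vertices of $K^*\setminus X$. Each vertex of $I$ can be mapped to all but $4\sqrt\theta k$ of them. Each of them can receive all but $2(0.1|A|+|Q|)\le k/4$ vertices of $I$. Hall's theorem proves the claim.

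\smallskip
It follows that $T$ has fewer than $q$ leaves. Otherwise we could delete $q$ leaves, apply the claim, and add them back greedily.

A \emph{cherry} is a path $axa'$ with $a,a'\in A'$ and $x\notin K^*$. There are no $q$ disjoint cherries. Otherwise, choose $q$ disjoint five-vertex paths of degree-two vertices in $T$. Map their three inner vertices to the cherries, delete their middle vertices, and apply the claim.

Let $G'$ arise from $G$ by deleting the edges inside $K$. Let $H$ be the maximal, possibly empty, subgraph of $G'$ with minimum degree at least $50q$. An \emph{exit} is a path $axh$ in $G$ with $a\in A'$ and $h\in V(H)$. We show that there are no $q$ disjoint exits either.

Suppose there are. For this step root $T$ at a leaf, and call a vertex \emph{plain} if it, its parent and its grandparent have degree two. All but $8q$ vertices are plain. Among the last $40q$ vertices in a breadth-first order, take the plain ones that are closest to the root on their branches. There are fewer than $q$ of them, and the subtrees rooted at them have total order $s$, where $32q\le s\le40q$.

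Map each of these vertices, with its parent and its child, to an exit $axh$, the parent going to $a$. Embed the rest of the subtrees greedily in $H$, avoiding the exits. As $H$ has no edge inside $K$, the subtrees occupy a set $X$ of at most $s/2+2q\le s-q$ vertices of $K^*$. Delete the subtrees and apply the claim. This embeds $T$, a contradiction.

Let $Y$ be the vertex set of a maximal family of disjoint cherries together with a maximal family of disjoint exits, so $|Y|\le6q$. Each $a\in A'\setminus Y$ has at least $q$ neighbours outside $K^*$. So it has one, $x_a$, that is not on a chosen cherry. By maximality, the $x_a$ are distinct. Put
\[
Z:=\big(K^*\cup\{x_a:a\in A'\setminus Y\}\big)\setminus Y .
\]
Each vertex of $Z$ has a neighbour in $A'\setminus Y$, and every exit meets $Y$. As $H$ has minimum degree greater than $|Y|+1$, it follows that $Z$ misses $H$. Hence $Z$ sends no edge to $V(H)\setminus Y$.

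At most $50qn$ edges of $G'$ lie outside $H$. So the set $B$ of vertices outside $H$ with more than $\sqrt\theta k$ neighbours in $G'$ has size $O(\sqrt\theta n)$. Also, $L\subseteq V(H)\cup B\cup A'$. Therefore $|Z\cap L|\le|A'|+|B|$ and $|Z\cap S|\ge|K^*|-2|Y|-|B|$. Moreover, every large vertex outside $Z$ with a neighbour in $Z$ lies in $Y\cup B$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

We may assume that $\delta$ is small. Choose
\[
1/k\ll\mu\ll1/M\ll\eps\ll\alpha\ll d\ll\eta\ll\zeta\ll\gamma\ll\beta\ll\delta ,
\]
and put $\theta:=\sqrt\eta$, $\theta':=\theta^{1/3}$ and $\delta_j:=\delta/2+2j\theta'$. Call a graph \emph{$j$-rich} if
\[
|L|\ge(\tfrac j2+\delta_j)k\qquad\text{and}\qquad|S|\le(\tfrac{j+1}2-\delta_j)k .
\]
A graph as in Theorem~\ref{main} is $\lfloor n/k\rfloor$-rich. Suppose it does not contain the $k$-edge tree $T$. Let $G$ be a $j$-rich subgraph of it, with $j\ge1$ as small as possible. By Lemma~\ref{leafy}, $T$ has more than $\beta k$ non-leaves.

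Apply Lemmas~\ref{reg} and~\ref{cut}. Order each cluster, and let $N(U)$ consist of the first $\lfloor d(U,C)m\rfloor$ vertices of each cluster $C$. Then $|N(U)|\ge(1-\eta)k$ for all large $U$.

Add $\gamma k$ to the total size of the near sides, and to that of the far sides, of each of $F_1$ and $F_2$. Let $t$ be the sum of these four numbers, and divide them by $t$ to get $a_1,b_1,a_2,b_2$. Put $\kappa:=(1+\gamma)t$. The seeds and the smaller side of each forest form a vertex cover of $T$, and a tree has at most twice as many non-leaves as any vertex cover has vertices. So $g\ge\beta/3$. Hence Lemma~\ref{key} applies with $6\gamma,\beta/3,\delta/4$ in place of $\gamma,\beta,\delta$.

\subsection{From flows to pieces}

We place each piece in one of three ways. Below, $C$ and $C_0$ are large clusters, $E$ is a small cluster adjacent to them, and $C$ is the \emph{anchor} of the piece.
\begin{description}
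\item[Direct:] the near side goes to $C$.
\item[Indirect:] the roots go to $E$ and the far side goes to $C$.
\item[Spread:] the roots go to $C_0$, their neighbours in the piece go to $E$, and the rest of the near side goes to $C$.
\end{description}
In all three cases, every leaf that is not sent to a large cluster is postponed. The other vertices not listed above \emph{float}. They will all go to one cluster adjacent to $C$, to be chosen later. Every non-leaf has a child, so
\begin{equation}\label{dom}
\#\{\text{vertices sent to $E$}\}+\#\{\text{floating vertices}\}\le\#\{\text{vertices sent to $C$}\},
\end{equation}
up to an error of $1$ for pieces with two roots.

Suppose Lemma~\ref{key}(a) holds, and $F_i$ is served at $U_i$ with amounts $x_i,y_i$. Place each piece of $F_i$ directly with probability $\min\{1,x_i/a_i\}$, and indirectly otherwise. Choose $C$, or $(E,C)$, in proportion to the flow from the corresponding source. Indirect placements occur only if $U_i$ is large.

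Suppose instead that (b) holds. By symmetry, assume that $F_1$ is of direct type and that $b_1-a_1\ge b_2-a_2$. Put $\sigma:=(b_1+b_2-\frac12)_+$. If $F_2$ is of direct type, then $\sigma=e/2$. Otherwise $\sigma=(b_1-a_1-e/2)_+$. In both cases $\sigma\le\min\{e/2,\,b_1-a_1\}$.

Select pieces of $F_1$ whose far side is larger than their near side, one of them possibly only with a certain probability. Do this so that in expectation their near and far sides have total sizes $a^*t$ and $(a^*+\sigma)t$. Their expected number is $x_0t$ for some $x_0\le\sigma$. Let $U_1:=U$, and let $U_2$ be any large neighbour of $U$. Build a flow in four steps.
\begin{enumerate}
\item Send $x_0$ uniformly through $\Lambda(U)$, from a separate source for each vertex.
\item Draw a total of $a^*-x_0$ from the indirect sources at the large neighbours $C_0$ of $U$, in proportion to $|\Lambda(U)\cap C_0|$.
\item Draw $b_2$ from the indirect source at $U_2$.
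\item Draw $b_1-a^*-\sigma$ from the two sources at $U$.
\end{enumerate}
The total is $b_1+b_2-\sigma\le\frac12$, so these steps are possible by (b) and $(*)$. Spread the selected pieces according to the first two steps. The third step serves $F_2$. The fourth serves the rest of $F_1$, as $a_1-a^*\le b_1-a^*-\sigma$. Place these pieces as before.

Let $\omega(X)$ be the expected number of vertices sent so far to a union $X$ of clusters. Let $\phi(X)$ be the expected number of floating vertices with anchor in $X$. Below, $O(1)$ denotes a quantity that is bounded independently of $k$. By~\eqref{dom} and the choice of $\kappa$, each cluster $C$ satisfies
\begin{equation}\label{load}
\omega(C)\le(1-\gamma/2)m\qquad\text{and}\qquad\phi(C)\le\omega(C)+O(1).
\end{equation}
The flow that carries the roots of $F_i$ passes through $N(U_i)$, so (P2) holds. The pieces of $F_i$ use at most three distributions for their roots, so (P3) holds.

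Suppose the amounts $\phi(C)$ can be distributed among the neighbours of the clusters $C$ without violating (P1). Then we have a placement, and Lemma~\ref{embed} gives a contradiction. So by Hall's theorem there is a non-empty union $A_0$ of large clusters such that the union $K$ of their neighbours satisfies
\begin{equation}\label{full}
\phi(A_0)+\omega(K)>(1-\eta)|K|\ge(1-\eta)^2k .
\end{equation}
As $T$ has only $k+1$ vertices, $|K|\le(1+2\eta)k$, and the total of $\phi$ outside $A_0$ and $\omega$ outside $K$ is at most $3\eta k$. Each cluster $C\subseteq A_0$ has $|K\setminus N(C)|\le3\eta k$. Put $A:=A_0\cap K$. By~\eqref{load} and~\eqref{full},
\begin{equation}\label{Abig}
(1-\gamma/2)|A|\ge\phi(L)-O(\eta k)\qquad\text{and}\qquad\phi(L)\ge\gamma k/3 .
\end{equation}
In particular, $|A|\ge\gamma k/4$.

\subsection{Trees with many leaves}

Suppose that $T$ has more than $\zeta k$ leaves. We find a different placement, in which many leaves are postponed.

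There is a flow of value $(|K\cap S|-O(\eta k))/\kappa$ from $K\cap S$ to $L$ that uses at most a $1-\gamma/3$ fraction of each large cluster. Indeed, send the load $\omega(K\cap S)$ to the corresponding anchors. By~\eqref{full}, the rest of $K\cap S$ has size at most $\phi(A_0)+\eta|K|$. Send it greedily to the clusters $C\subseteq A_0$, giving at most $\phi(C)$ to each. All but $O(\eta k)$ of it can be sent, because $|K\setminus N(C)|\le3\eta k$. The bound on the use of each cluster follows from~\eqref{dom} and~\eqref{load}.

Taking pieces with the highest proportion of leaves, choose \emph{special} pieces of total order between $\gamma^2k/100$ and $\gamma^2k/50$ that contain at least $\zeta\gamma^2k/200$ leaves. Let $b$ be the number of their non-leaves plus $\lceil\sqrt\eta k\rceil$. Choose adjacent clusters $U_1,U_2\subseteq A$. Choose a set $B\subseteq A\cap N(U_1)\cap N(U_2)$ of size $b$ with at most $\gamma m/3$ vertices in each cluster.

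For each special piece, take a uniformly random ordered pair of vertices of $B$ that lie in adjacent clusters. Send the two sides of the piece to these two clusters, and postpone all its leaves. The expected load per vertex of $B$ is at most $(b-\sqrt\eta k)/(b-3\eta k)\le1-2\eta$.

Delete $B$ from the network. Represent the remaining pieces by four numbers as before, with $\eta$ in place of $\gamma$, and take $\kappa:=(1+3\eta)t$. Then
\[
\kappa\le k-b-\zeta\gamma^2k/200+O(\sqrt\eta k),
\]
while the flow found above shows that $\kappa(\lambda(U_i)+\nu(U_i))\ge k-b-O(\eta k)$. So $\lambda(U_i)+\nu(U_i)\ge1$. As $1-c\ge r(c)$ for $c\le g$, both $U_1$ and $U_2$ are good. The proof of Lemma~\ref{edge}(ii) uses only $(*)$, so it yields a solution at $U_1,U_2$.

Place the remaining pieces accordingly. Fewer than $(1-\eta)^2k$ vertices are not postponed, so~\eqref{full} cannot hold for this choice. Thus the floating vertices fit, and we have a placement. This contradicts Lemma~\ref{embed}.

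\subsection{Trees with few leaves}

So $T$ has at most $\zeta k$ leaves. Then only $O(\zeta k)$ vertices lie within distance two of a seed. Hence all but $O(\zeta k)$ edges of $T$ have a floating end of degree two, and $\phi(L)\ge k/2-O(\zeta k)$. By~\eqref{Abig}, $|A|\ge(\frac12+\frac\gamma5)k$.

On average, the vertices of $A$ have at least $(1-\eta)k$ neighbours in $K$, and $|K|\le(1+2\eta)k$. So at least $(\frac12+\frac\gamma6)k$ of them have at least $(1-\theta)k$ neighbours in $K$. Let $Z$ be given by Lemma~\ref{spot}.

The graph $G-Z$ has at least $(\frac{j-2}2+\delta_{j-1})k$ large vertices and at most $(\frac{j-1}2-\delta_{j-1})k$ small ones. This is absurd if $j=1$. If $j\ge3$, then $G-Z$ is $(j-2)$-rich. If $j=2$, then $G-Z$ has a large vertex, and so it has more than $k$ vertices. At most $(\frac12-\delta_1)k$ of them are small, so $G-Z$ is $1$-rich. Both cases contradict the choice of $j$. This proves Theorem~\ref{main}.\qed

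\section{Conclusion}\label{concl}

\subsection{The error term}
Theorem~\ref{main} has an error of $\delta k$, whereas Example~\ref{ex} is within $O(n/k)$ of $f(n,k)$. We do not know whether $f(n,k)+O(n/k)$ large vertices always suffice. When $n$ is within $o(k)$ of a multiple of $k$, the exact results of~\cite{Zhao,HP,Cooley} are more precise than ours. In that range Example~\ref{ex} shows that they are tight up to an additive constant if $k$ divides $n$ and $n/k$ is bounded.

\subsection{Sparse host graphs}
Our constants depend on $n/k$. If $n/k$ is unbounded, then $n/2-f(n,k)$ is still at most $k/4$. So an extension of Theorem~\ref{main} to this range would need a precision that the approximate result of~\cite{sparse} does not provide.

\end{document}
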